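\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bu}{\mathbf{1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\begin{document}

\title[A short proof of the reverse coarea-type inequality]{A short proof of the reverse coarea-type inequality in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Corni's reverse coarea-type inequality for maps between Carnot groups with uniformly lower Ahlfors regular level sets. It rests on Fubini's theorem and Brouwer's fixed point theorem. It gives an explicit constant and applies to locally Lipschitz maps, with no assumption on the rank of the Pansu differential.
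\end{abstract}

\maketitle

\section{Introduction}

The coarea formula relates the measure of the level sets of a map to the integral of a Jacobian. For Lipschitz maps between arbitrary Carnot groups one half of it is known: Magnani \cite{Mag02} bounded the integrated measure of the level sets from above by the integral of the coarea factor. Equality has been established in several situations. See \cite{Mag05} for real-valued maps, \cite{Mag11} for maps from the Heisenberg group $\H^n$ to $\R^k$ with $k\le n$, and \cite{Koz,MST} for maps from $\H^n$ to $\R^{2n}$ with H\"older continuous differential. Julia, Nicolussi Golo and Vittone \cite{JNV} obtained it for continuously Pansu differentiable maps whose differential, wherever it is surjective, has a kernel with a complementary homogeneous subgroup. Recently Antonelli and Young \cite{AY} proved it for all Lipschitz maps from $\H^n$ to $\R^{2n}$.

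For an arbitrary pair of groups, and with no splitting assumption, Corni \cite{Corni} proved the missing half up to a constant, provided that the level sets are uniformly lower Ahlfors regular. The purpose of this note is to give a simple proof of that result, in the following form.

\begin{theo}\label{main}
Let $(\G,d_1)$ and $(\M,d_2)$ be Carnot groups with homogeneous distances, of metric dimensions $Q$ and $P$. Let $f\in C^1_{\G}(\G,\M)$ have everywhere surjective Pansu differential. Suppose that, for some $\tilde r,C>0$ and for $\cS^P$-a.e.\ $m\in\M$, the set $f^{-1}(m)$ is $\tilde r$-locally $C$-lower Ahlfors $(Q-P)$-regular. Then every closed bounded set $\Omega\subset\G$ satisfies
$$
\int_\Omega C_P(Df(x))\,d\cS^Q(x)\le \frac{2^Q}{C}\int_{\M}\cS^{Q-P}(f^{-1}(m)\cap\Omega)\,d\cS^P(m).
$$
\end{theo}

Here $\cS^\alpha$ is the spherical Hausdorff measure and $C_P$ is the coarea factor (Definitions \ref{defS} and \ref{defC}). Theorem \ref{main} is \cite[Theorem 1.1]{Corni}, with $2^Q/C$ in place of a constant depending on $C$, $\G$ and the topological dimension of $\M$. Our proof covers locally Lipschitz maps on open sets, without surjectivity of the differential (Theorem \ref{local}), and it extends to measurable sets (Theorem \ref{measurable}).

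The idea is to integrate $r^{-P}\cS^P(f(B(x,r)))$ over $x\in\Omega$ at one fixed scale $r$. By Fubini's theorem, this amounts to integrating the volumes of the $r$-neighbourhoods of the level sets, and lower regularity controls these volumes. As $r\to0$, the lower limit of the integrand is at least $C_P(Df(x))$ at each point of differentiability, so Fatou's lemma gives the theorem. Nothing has to be uniform in $x$. We therefore need none of the packing premeasures and auxiliary Carath\'eodory measures of \cite{Corni}, nor the uniform differentiability estimate of \cite{Mag13}, nor Federer densities, nor a formula for the coarea factor.

The ingredients have the following origins. Measuring a ball by the volume of its image comes from Pansu \cite{PanQS}, and comparing this volume with the differential by a blow-up comes from \cite{Corni}. Proposition \ref{cover} is Eilenberg's covering argument \cite{Eil}; see also \cite[2.10.25]{Fed}. Proposition \ref{image} adapts a classical use of Brouwer's theorem \cite[Lemma 7.23 and Theorem 7.24]{Rud}, and it is related to Kozhevnikov's description of the tangents to level sets \cite{Koz}. It is also classical that a lower density bound controls the Minkowski content; see \cite[Theorem 2.104]{AFP}. What is new is the way these are combined.

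\section{Preliminary definitions and results}

A \emph{Carnot group} $\G$ is a connected, simply connected nilpotent Lie group whose Lie algebra has a stratification $V_1\oplus\dots\oplus V_k$, that is, $[V_1,V_i]=V_{i+1}$ with $V_{k+1}=\{0\}$. We use exponential coordinates, so $\G$ is also a vector space and its identity element is $0$. The dilation $\delta_t$ acts on $V_i$ as multiplication by $t^i$.

A \emph{homogeneous distance} $d$ is a left-invariant distance with $d(\delta_tx,\delta_ty)=t\,d(x,y)$. It induces the Euclidean topology, its closed balls are compact, and its metric dimension is $Q=\sum_i i\dim V_i$. Unless stated otherwise, balls are closed and have positive radius. We write $B(x,r)$ for a ball and $r(B)$ for the radius of $B$.

\begin{defi}\label{defS}
For $\alpha\ge0$ and $\delta>0$, let $\cS^\alpha_\delta(E)$ be the infimum of $\sum_i r(B_i)^\alpha$ over the at most countable covers of $E$ by balls $B_i$ of radius at most $\delta$. The \emph{spherical Hausdorff measure} is $\cS^\alpha(E)=\lim_{\delta\to0}\cS^\alpha_\delta(E)$.
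\end{defi}

The measure $\cS^\alpha$ is Borel regular and left invariant, and $\delta_t$ multiplies it by $t^\alpha$. The measure $\cS^Q$ is a positive multiple of Lebesgue measure. With our normalization, \cite[Proposition 2.1]{Rig} reads
\begin{equation}\label{ball}
\cS^Q(B(x,r))=r^Q .
\end{equation}
The exact value in \eqref{ball} only serves to make the constants explicit.

Throughout, $(\G,d_1)$ and $(\M,d_2)$ are Carnot groups with homogeneous distances, of metric dimensions $Q\ge P$, and $\Omega'\subset\G$ is open. We write $\delta_t$ for the dilations of both groups, and $B_1=B(0,1)\subset\G$. An \emph{h-homomorphism} $L:\G\to\M$ is a Lie group homomorphism commuting with the dilations. It is linear in our coordinates. If a surjective one exists, the condition $Q\ge P$ is automatic.

\begin{defi}
A continuous map $f:\Omega'\to\M$ is \emph{Pansu differentiable} at $x$ if there is an h-homomorphism $Df(x)$ such that
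$$
d_2\big(Df(x)(x^{-1}y),\,f(x)^{-1}f(y)\big)=o(d_1(x,y))\qquad\text{as }y\to x.
$$
We write $f\in C^1_\G(\Omega',\M)$ if this holds at every point and $x\mapsto Df(x)$ is continuous for the uniform distance on $B_1$.
\end{defi}

At a point of differentiability, the rescaled maps
\begin{equation}\label{blow}
f_{x,r}(y)=\delta_{1/r}\big(f(x)^{-1}f(x\,\delta_ry)\big)
\end{equation}
converge to $Df(x)$ uniformly on $B_1$ as $r\to0$. This holds for $d_2$, and hence for the Euclidean distance, since the two are uniformly equivalent on compact sets. By Pansu's theorem \cite{Pan89}, a locally Lipschitz map $\Omega'\to\M$ is Pansu differentiable $\cS^Q$-a.e. This theorem is not needed for Theorem \ref{main}.

\begin{rema}\label{lip}
Every $f\in C^1_\G(\Omega',\M)$ is locally Lipschitz. Indeed, the quantity $\limsup_{y\to x}d_2(f(x),f(y))/d_1(x,y)$ is at most $\sup_{z\in B_1}d_2(0,Df(x)(z))$, which is locally bounded in $x$. The distance $d_1$ is bi-Lipschitz equivalent to the Carnot--Carath\'eodory distance, which is geodesic. Along a short unit speed geodesic $\gamma$, the continuous function $t\mapsto d_2(f(\gamma(0)),f(\gamma(t)))$ thus has bounded Dini derivatives, and it grows at most linearly.
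\end{rema}

For a continuous map $g$ with values in $\M$ and a subset $E$ of its domain in $\G$, we set
$$
\nu_g(E)=\int_\M \cS^{Q-P}(g^{-1}(m)\cap E)\,d\cS^P(m),
$$
understood as an upper integral when the integrand is not known to be measurable.

\begin{defi}\label{defC}
The \emph{coarea factor} of an h-homomorphism $L:\G\to\M$ is $C_P(L)=\nu_L(B_1)/\cS^Q(B_1)$.
\end{defi}

\begin{defi}
A set $\Sigma\subset\G$ is \emph{$\tilde r$-locally $C$-lower Ahlfors $\alpha$-regular} if $\cS^\alpha(\Sigma\cap B(y,r))\ge Cr^\alpha$ for all $y\in\Sigma$ and $0<r<\tilde r$.
\end{defi}

\begin{rema}\label{meas}
We record the routine measurability facts. For a compact set $K\subset\G$, the function $(g,m)\mapsto\cS^{Q-P}(g^{-1}(m)\cap K)$ is Borel on $C(K,\M)\times\M$. To see this, use open balls in Definition \ref{defS}, which does not change $\cS^{Q-P}$. An open set $U$ contains $g^{-1}(m)\cap K$ exactly when $m\notin g(K\setminus U)$, and this is an open condition on $(g,m)$. So each approximating premeasure of $g^{-1}(m)\cap K$ is upper semicontinuous in $(g,m)$, and their limit is Borel.

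Consequently $\nu_g(K)$ is an ordinary integral, and $C_P(L)$ is a Borel function of $L$ by Fubini's theorem. If $f$ is Pansu differentiable a.e., then $x\mapsto Df(x)$ is measurable by \eqref{blow}, and so is $x\mapsto C_P(Df(x))$.
\end{rema}

\section{Coarea-type Inequality}

Two short propositions precede the main theorem. Together they bound the coarea factor by the volume of the images of small balls.

\begin{prop}\label{cover}
Let $g:\Omega'\to\M$ be continuous and let $E\Subset\Omega'$. Suppose that $\cS^P(g(B))\le\lambda\, r(B)^P$ for all balls $B$ of sufficiently small radius that meet $E$. Then $\nu_g(E)\le\lambda\,\cS^Q(E)$. In particular:
\begin{enumerate}
\item[(i)] $C_P(L)\le\cS^P(L(B_1))$ for every h-homomorphism $L$;
\item[(ii)] if $f:\Omega'\to\M$ is locally Lipschitz and $E\Subset\Omega'$, then $\nu_f(E)<\infty$, and $\nu_f(E)=0$ when $\cS^Q(E)=0$.
\end{enumerate}
\end{prop}

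\begin{proof}
For each large integer $j$, cover $E$ by balls $B_{ij}$ that meet $E$, with radii $r_{ij}\le1/j$ and $\sum_i r_{ij}^Q\le\cS^Q(E)+1/j$. The balls with $m\in g(B_{ij})$ cover $g^{-1}(m)\cap E$, so
$$
\cS^{Q-P}_{1/j}(g^{-1}(m)\cap E)\le u_j(m):=\sum_i r_{ij}^{Q-P}\,\bu_{g(B_{ij})}(m).
$$
The function $u_j$ is Borel and its integral is at most $\lambda\sum_i r_{ij}^Q$. Fatou's lemma gives $\nu_g(E)\le\int_\M\liminf_j u_j\,d\cS^P\le\lambda\,\cS^Q(E)$.

For (i), take $E=B_1$ and $\lambda=\cS^P(L(B_1))$, using $L(B(z,r))=L(z)\,\delta_r(L(B_1))$. For (ii), take $\lambda=\Lambda^P$, where $\Lambda$ is a Lipschitz constant for $f$ on a compact neighbourhood of $\overline E$, and use \eqref{ball} in $\M$.
\end{proof}

\begin{prop}\label{image}
If a continuous map $f:\Omega'\to\M$ is Pansu differentiable at $x$, then
$$
\cS^P\big(Df(x)(B_1)\big)\le\liminf_{r\to0}\ r^{-P}\,\cS^P\big(f(B(x,r))\big).
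$$
\end{prop}

\begin{proof}
Put $L=Df(x)$. If $L$ is not surjective, its image is a proper subspace and the left-hand side is zero. Otherwise, let $R:\M\to\G$ be a linear right inverse of $L$.

Let $U$ be the open unit ball of $\G$ and fix $y\in U$. Choose a closed Euclidean ball $D\subset\M$, centred at $0$, with $y+R(D)\subset U$. Since $f_{x,r}\to L$ uniformly on $B_1$, for all small $r$ the continuous map
$$
\eta\longmapsto (L-f_{x,r})(y+R\eta)=\eta+L(y)-f_{x,r}(y+R\eta)
$$
sends $D$ into itself. By Brouwer's theorem it has a fixed point $\eta$, and there $f_{x,r}(y+R\eta)=L(y)$. Thus each point of $L(U)$ belongs to $f_{x,r}(B_1)$ for all small $r$. By Fatou's lemma,
$$
\cS^P(L(U))\le\liminf_{r\to0}\cS^P(f_{x,r}(B_1))=\liminf_{r\to0}\ r^{-P}\cS^P\big(f(B(x,r))\big).
$$
Finally, $\cS^P(L(U))\ge\cS^P(L(B(0,t)))=t^P\cS^P(L(B_1))$ for every $t\in(0,1)$.
\end{proof}

By Remark \ref{lip}, Theorem \ref{main} is a special case of the next statement.

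\begin{theo}\label{local}
Let $f:\Omega'\to\M$ be locally Lipschitz. Suppose that, for some $\tilde r,C>0$ and for $\cS^P$-a.e.\ $m\in\M$, the set $f^{-1}(m)$ is $\tilde r$-locally $C$-lower Ahlfors $(Q-P)$-regular. Then every compact set $\Omega\subset\Omega'$ satisfies
$$
\int_\Omega C_P(Df(x))\,d\cS^Q(x)\le \frac{2^Q}{C}\,\nu_f(\Omega).
$$
\end{theo}

\begin{proof}
Write $\Omega_s=\{x\in\G: d_1(x,\Omega)\le s\}$, and fix $r_0\in(0,\tilde r)$ with $\Omega_{2r_0}\subset\Omega'$.

\medskip
\noindent\textbf{Claim.} For $0<r\le r_0$,
\begin{equation}\label{claim}
\int_\Omega r^{-P}\,\cS^P\big(f(B(x,r))\big)\,d\cS^Q(x)\le\frac{2^Q}{C}\,\nu_f(\Omega_{2r}).
\end{equation}

The set $T=\{(x,m)\in\Omega\times\M: m\in f(B(x,r))\}$ is compact, being the image of $\Omega\times B(0,r)$ under $(x,z)\mapsto(x,f(xz))$. Let $T_m=\{x:(x,m)\in T\}$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_\Omega\cS^P\big(f(B(x,r))\big)\,d\cS^Q(x)=\int_\M\cS^Q(T_m)\,d\cS^P(m).
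\end{equation}

For a.e.\ $m$, the level set $f^{-1}(m)$ is lower regular and, by Proposition \ref{cover}(ii), the restriction $\sigma$ of $\cS^{Q-P}$ to $f^{-1}(m)\cap\Omega_{2r}$ is a finite measure. Fix such an $m$. If $x\in T_m$, there is a point $y\in f^{-1}(m)\cap B(x,r)$. Then $B(y,r)\subset B(x,2r)\subset\Omega_{2r}$, so $\sigma(B(x,2r))\ge Cr^{Q-P}$. Integrating in $x$, and using Fubini's theorem and \eqref{ball}, we get
\begin{align*}
Cr^{Q-P}\cS^Q(T_m)&\le\int_\G\sigma(B(x,2r))\,d\cS^Q(x)=\int_\G\cS^Q(B(z,2r))\,d\sigma(z)\\
&=(2r)^Q\,\cS^{Q-P}(f^{-1}(m)\cap\Omega_{2r}).
\end{align*}
Inserting this bound in \eqref{fubini} proves the Claim.

\medskip
Now let $r\to0$ along a decreasing sequence in \eqref{claim}. By Propositions \ref{cover}(i) and \ref{image}, the lower limit of the integrand is at least $C_P(Df(x))$ at every point of differentiability, hence a.e. Fatou's lemma gives
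$$
\int_\Omega C_P(Df(x))\,d\cS^Q(x)\le\frac{2^Q}{C}\,\lim_{r\to0}\nu_f(\Omega_{2r}).
$$
The compact sets $\Omega_{2r}$ decrease to $\Omega$, and $\nu_f(\Omega_{2r_0})<\infty$ by Proposition \ref{cover}(ii). By dominated convergence, first on a.e.\ level set and then in $m$, the last limit equals $\nu_f(\Omega)$.
\end{proof}

Inner regularity removes the compactness assumption.

\begin{theo}\label{measurable}
Let $f$ be as in Theorem \ref{local} and let $A\subset\Omega'$ be $\cS^Q$-measurable. Then $m\mapsto\cS^{Q-P}(f^{-1}(m)\cap A)$ is $\cS^P$-measurable and
$$
\int_A C_P(Df(x))\,d\cS^Q(x)\le \frac{2^Q}{C}\int_{\M}\cS^{Q-P}(f^{-1}(m)\cap A)\,d\cS^P(m).
$$
\end{theo}

\begin{proof}
Write $A=N\cup\bigcup_jK_j$, where the $K_j$ are increasing compact sets and $\cS^Q(N)=0$. The set $N$ is a countable union of null sets compactly contained in $\Omega'$. By Proposition \ref{cover}(ii), $\cS^{Q-P}(f^{-1}(m)\cap N)=0$ for a.e.\ $m$. For these $m$, the numbers $\cS^{Q-P}(f^{-1}(m)\cap K_j)$ increase to $\cS^{Q-P}(f^{-1}(m)\cap A)$, which proves measurability. The inequality follows from Theorem \ref{local} for $K_j$ by monotone convergence.
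\end{proof}

\section{Applications}

The slicing results of \cite[Section 4]{Corni} for non-negative functions and for null sets now extend to Lipschitz maps.

\begin{coro}
Let $f$ be as in Theorem \ref{local} and let $u:\Omega'\to[0,\infty]$ be Borel. Then
$$
\int_{\Omega'}u(x)\,C_P(Df(x))\,d\cS^Q(x)\le\frac{2^Q}{C}\int_\M\int_{f^{-1}(m)}u\,d\cS^{Q-P}\,d\cS^P(m).
$$
\end{coro}

\begin{proof}
Theorem \ref{measurable} gives the inequality for simple functions, and monotone convergence gives the general case.
\end{proof}

\begin{coro}
Let $f$ be as in Theorem \ref{local}, with $Df(x)$ surjective for a.e.\ $x$. A measurable set $A\subset\Omega'$ is $\cS^Q$-null if and only if $\cS^{Q-P}(f^{-1}(m)\cap A)=0$ for $\cS^P$-a.e.\ $m$.
\end{coro}

\begin{proof}
Necessity follows from Proposition \ref{cover}(ii). Sufficiency follows from Theorem \ref{measurable}, because $C_P(L)>0$ for every surjective h-homomorphism $L$ \cite[Proposition 1.12]{Mag02}.
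\end{proof}

\begin{rema}
Lower regularity was used only to estimate $\cS^Q(T_m)$. For an arbitrary locally Lipschitz map $f$ and a compact set $\Omega\subset\Omega'$, identity \eqref{fubini}, Propositions \ref{cover}(i) and \ref{image}, and Fatou's lemma still give
$$
\int_\Omega C_P(Df)\,d\cS^Q\le\liminf_{r\to0}\int_\M\frac{\cS^Q(\{x\in\Omega: d_1(x,f^{-1}(m))\le r\})}{r^P}\,d\cS^P(m).
$$
So a reverse inequality always holds if the level sets are measured by this averaged Minkowski content.
\end{rema}

\begin{rema}
The blow-up in \cite[Claim 3]{Corni} passes through the convergence of $\bu_{f_{x,r}(B_1)}$ to $\bu_{Df(x)(B_1)}$ at every point of $\M$, uniformly in $x$. This convergence can fail at boundary points. For $f:\R^2\to\R$, $f(x_1,x_2)=e^{x_1}$, we have $Df(0)(B_1)=[-1,1]$, while $f_{0,r}(B_1)=[(e^{-r}-1)/r,(e^r-1)/r]$ never contains $-1$. This is why Proposition \ref{image} works with the image of the open ball, which is all that the theorem requires.
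\end{rema}

\end{document}
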